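\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\Lr}{\mathcal{L}}
\newcommand{\Or}{\mathcal{O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Sym}{Sym}

\title{Milnor fibers of hyperplane arrangements of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $F$ be the Milnor fiber of a complex hyperplane arrangement of rank $r$. If $r\ge 7q$, every logarithmic $q$-form on $F$ is invariant under the monodromy. For real arrangements $r>4q$ is enough, and this is sharp. When $r\ge 21$, we deduce that $F$ is $2$-formal, and we give a combinatorial formula for the monodromy on $H^2(F)$.
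\end{abstract}
\maketitle

\section{Introduction}

Let $\Ar$ be a set of $d$ nonzero, pairwise non-proportional linear forms spanning the dual of $V=\Cb^r$, and let $f$ be their product. We call $\Ar$ an arrangement of rank $r$, and we call it real if its forms have real coefficients. The Milnor fiber $F=f^{-1}(1)$ is a cyclic cover of $M=\Pb(V)\setminus (f=0)$, whose deck group is generated by the monodromy. With complex coefficients, as everywhere below,
$$H^q(F)=H^q(M)\oplus H^q(F)_{\neq 1},$$
where the last term is the sum of the eigenspaces $H^q(F)_\lambda$ with $\lambda\neq 1$. The space $M$ is formal \cite{Br73}, and its cohomology is determined by the intersection lattice. A central problem is to know how much of this remains true for $F$; see \cite{PS17}.

Most of what is known concerns $q=1$. Zuber \cite{Zu09} found an arrangement of rank $3$ for which $F$ is not $1$-formal, and further examples are in \cite{Su26}. He lifts a pencil with three completely reducible fibers to a map from $F$ to an elliptic curve, which provides a holomorphic $1$-form in $H^1(F)_{\neq1}$. By Pereira and Yuzvinsky \cite{PY08}, such pencils exist only in rank at most $5$. The monodromy on $H^1(F)$ is combinatorial for line arrangements with only double and triple points \cite{PS17}, and its eigenvalues have order at most $5$ as soon as $r\ge3$ \cite{XYZ26}. In higher degree, there are vanishing theorems under conditions on the multiplicities of the flats \cite{Li02,CDO03}, and stable ranges for the Coxeter arrangements of types $A$, $B$ and $D$ \cite{Se04}.

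The results of this paper assume nothing but a lower bound on the rank. The first one says that, in each degree, forms like Zuber's exist only in small rank. Recall that the logarithmic $q$-forms make up the last step of the Hodge filtration of $H^q(F)$.

\begin{thm}\label{forms}
Let $q\ge1$. Suppose that $r\ge 7q$, or that $\Ar$ is real and $r>4q$. Then every logarithmic $q$-form on $F$ comes from $M$. Hence $H^q(F)_{\neq1}$ has only Hodge types $(i,j)$ with $1\le i,j\le q-1$, and a smooth compactification of $F$ has no nonzero holomorphic $q$-form.
\end{thm}

For every $q$, the conclusion fails for a real arrangement of rank $4q$. The remaining Hodge types do occur in arbitrarily large rank, already for $q=2$ (both examples are in section \ref{examples}). In that degree we determine them completely.

\begin{thm}\label{two}
Suppose that $r\ge21$, or that $\Ar$ is real and $r\ge16$.
\begin{enumerate}
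\item If $\lambda$ is a root of unity of order $m>1$, then $\dim H^2(F)_\lambda$ is the number of hyperplanes of $V$ on which $f$ restricts to a nonzero $m$-th power. This is also the number of partitions of $\Ar$ into flats of rank $2$, each of cardinality divisible by $m$, any two of which span a flat of rank $3$. In particular, $b_2(F)$ and the monodromy on $H^2(F)$ are determined by the intersection lattice.
\item The Milnor fiber $F$ is $2$-formal.
\end{enumerate}
\end{thm}

To prove Theorem \ref{forms}, we show that a $q$-form is detected near a flat of rank at most $2q$, and that the quotient by this flat is a Sylvester--Gallai configuration of higher order. This plan is modeled on the work of Saxena and Seshadhri on depth-three identities \cite{SS13}. We do not settle whether $b_1(F)$ is combinatorial in small rank, and we do not know whether $r>4q$ suffices in Theorem \ref{forms} for all complex arrangements.

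\section{Elementary flats}

\subsection{} From now on, a \emph{flat} is a subspace $Y\subset V^*$ spanned by forms of $\Ar$. It defines the arrangement $\Ar_Y=\Ar\cap Y$ in $V/Y^\perp$. It also defines the arrangement $\Ar^Y$ in $Y^\perp$, made of the nonzero images of the forms in $V^*/Y$, up to proportionality. The flats of $\Ar^Y$ are the $Z/Y$, for the flats $Z\supset Y$. A flat $Y$ is \emph{elementary} if it contains exactly $\dim Y$ forms. Its subflats are then elementary too.

\begin{prop}\label{elem}
An arrangement of rank $s\ge1$ has an elementary flat of dimension greater than $s/5$. If it is real, it has one of dimension at least $s/2$.
\end{prop}

The real case is classical \cite{Ha65,BE67}. It is clear for $s\le2$. For $s\ge3$, Hansen's theorem gives a flat $Y$ of dimension $s-2$ and a form $\ell\notin Y$ which is the only form of the arrangement in $(Y+\Cb\ell)\setminus Y$. One adds $\ell$ to an elementary flat of $\Ar_Y$ found by induction.

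Over $\Cb$, a linear bound with an unspecified constant is stated in \cite{DSW14}. We give an independent proof. It uses the optimal base of Fujishige \cite{Fu80} and the scaling of Barthe \cite{Ba98}; scalings of this kind are applied to Sylvester--Gallai problems in \cite{DSW14,DGOS18}.

\subsection{} Let $(v_j)_{j\in J}$ be a finite family spanning $\Cb^s$, in which zero and proportional vectors are allowed. For $I\subset J$, let $\rk I$ be the rank of $(v_j)_{j\in I}$. Let $w\in\Rb^J$ be the point of least Euclidean norm in the convex hull of the indicator vectors of the bases. We write $w(I)=\sum_{j\in I}w_j$, so that $w(I)\le\rk I$ and $w(J)=s$.

\begin{lemma}\label{weights}
For $\tau\ge0$, set $I_\tau=\{j,\ w_j\le\tau\}$.
\begin{enumerate}
\item We have $w(I_\tau)=\rk I_\tau$, and $I_\tau$ contains every $j$ such that $v_j$ is in the span of $(v_k)_{k\in I_\tau}$. In particular, $w_j=0$ if and only if $v_j=0$.
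\item If $w'$ is the point associated to the image of the family in $\Cb^s/\Cb v_a$, where $v_a\ne0$, then $w'_j\le w_j$ for all $j$.
\item There are vectors $u_j\in\Cb^s$ with $|u_j|^2=w_j$ and $\sum u_ju_j^*=\mathrm{Id}$, such that $(u_j)_{j\in I}$ has rank at most $\rk I$ for all $I$, and $u_j\perp u_k$ whenever $w_j\neq w_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The point $w$ minimizes the linear function $\langle w,\cdot\rangle$ on the convex hull, so it is an average of bases of minimal weight. By the exchange property, such a basis meets $I_\tau$ in $\rk I_\tau$ elements. Hence $w(I_\tau)=\rk I_\tau$. Set $g(I)=\rk I-\tau|I|$. Then
$$g(I)\ge\sum_{j\in I}(w_j-\tau)\ge\sum_{j\in I_\tau}(w_j-\tau)=g(I_\tau),$$
and equality forces $I\subset I_\tau$. So $I_\tau$ is the largest minimizer of $g$, and no index can be added to it without raising its rank.

(2) Let $I=I_\tau$, and let $g'$ and $I'$ be the analogues of $g$ and $I$ for the quotient family. By submodularity of the rank,
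$$g'(I\cup I')-g'(I')\le g(I)-g(I\cap I')\le0.$$
So $I\subset I'$, for every $\tau$.

(3) For $x\in\Rb^J$, let $G(x)=\sum e^{x_j}v_jv_j^*$. By the Cauchy--Binet formula, the function $\log\det G(x)-\langle w,x\rangle$ is bounded below. Its gradient therefore tends to $0$ along some sequence. Its $j$-th partial derivative is $|u_j(x)|^2-w_j$, where $u_j(x)=e^{x_j/2}G(x)^{-1/2}v_j$, and $\sum u_j(x)u_j(x)^*=\mathrm{Id}$. Let $(u_j)$ be a limit point. Only the orthogonality is left to prove. The operator $\sum_{j\in I_\tau}u_ju_j^*$ lies between $0$ and $\mathrm{Id}$, and by (1) its rank is at most its trace. So it is an orthogonal projection. Its image contains the $u_j$ with $j\in I_\tau$, and its kernel contains the others.
\end{proof}

Set $t_{jk}=|\langle u_j,u_k\rangle|^2$. Then $\sum_{k\neq j}t_{jk}=w_j-w_j^2$.

\begin{lemma}\label{plane}
Let $T$ be a set of $n\ge3$ indices whose vectors $v_j$ are nonzero, pairwise non-proportional, and span a plane. Let $\tau$ be their largest weight. Then, summing over ordered pairs in $T$,
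$$\sum_{j\neq k}t_{jk}\ge\frac{n(n-1)}4\,\tau^2.$$
\end{lemma}
\begin{proof}
Suppose all the weights equal $\tau$. The operator $\sum_{j\in T}u_ju_j^*$ has trace $n\tau$ and rank at most $2$, so its square has trace at least $n^2\tau^2/2$. Our sum is thus at least $(n^2/2-n)\tau^2$. Otherwise, by Lemma \ref{weights}(1), exactly one index has weight less than $\tau$. Its vector $u_j$ is nonzero and orthogonal to the others, which are therefore proportional. The sum is then $(n-1)(n-2)\tau^2$. Both values suffice, because $n\ge3$.
\end{proof}

\subsection{} We prove the complex case of Proposition \ref{elem}. Call $j$ \emph{single} if $v_j\neq0$ and no other nonzero vector of the family is proportional to it. Let $\Lambda$ be the set of single indices, and suppose it is not empty. For $j\in\Lambda$, let $K_j$ be the set of $k\in\Lambda\setminus\{j\}$ such that the plane $\langle v_j,v_k\rangle$ contains a third nonzero vector of the family. We claim that
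$$\sum_{j\in\Lambda}\sum_{k\in K_j}w_jw_k\le4\sum_{j\in\Lambda}\sum_{k\neq j}t_{jk}.$$
Group the pairs $(j,k)$ according to the plane that they span. If a plane contains at least three single vectors, apply Lemma \ref{plane} to them. If it contributes to the left side and contains only two, apply the lemma to these two and a third nonzero vector. The contribution to the left side is at most $2\tau^2$. Each pair in the triple has a single member, so the contribution to the right side is at least $3\tau^2$. This proves the claim.

The right side is less than $4w(\Lambda)$, so some $a\in\Lambda$ has $w(K_a)<4$. Pass to the quotient by $v_a$. The only new zero vector is the image of $v_a$, and the new set $\Lambda'$ of single indices contains $\Lambda\setminus(K_a\cup\{a\})$. Since $w'\le w$, $w'(J)=w(J)-1$ and $w'_a=0$, we get
$$w'(\Lambda')\ge w'(\Lambda\setminus K_a)\ge w(\Lambda\setminus K_a)-1>w(\Lambda)-5.$$
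Start from the forms of the arrangement, for which $w(\Lambda)=s$, and repeat this step until $\Lambda$ is empty. This takes more than $s/5$ steps. The chosen forms are independent, and their span contains no other form. \qed

\section{Logarithmic forms}

\subsection{} A regular form on a smooth quasi-projective variety is \emph{logarithmic} if it has logarithmic poles on one, or equivalently any, smooth compactification with normal crossings boundary. Such forms are preserved by pull-backs and residues, and they satisfy the K\"unneth formula. By Deligne \cite[3.2]{De71}, they are closed, and those of degree $q$ map isomorphically onto the $q$-th step of the Hodge filtration of $H^q$.

Let $U=V\setminus(f=0)$, and choose exponents $a\in\Qb^{\Ar}$. We set $f^a=\prod\ell^{a_\ell}$ and $a_Y=\sum_{\ell\in \Ar_Y}a_\ell$. The multivalued forms $f^a\eta$, with $\eta$ regular on $U$, make up the de Rham complex of a rank one local system $\Lr_a$, with monodromy $e^{-2\pi ia_\ell}$ around $(\ell=0)$. Let $\Omega^q(\Ar)$ be the space of those $q$-forms $f^a\eta$ which are logarithmic on a finite \'etale cover where $f^a$ is single-valued. By Deligne's theorem, they are closed, and
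\begin{equation}\label{inj}
\Omega^q(\Ar)\hookrightarrow H^q(U',\Lr_a)\quad\text{for every nonempty Zariski open set } U'\subset U.
\end{equation}
The space $\Omega^0(\Ar)$ is $\Cb$ if all the $a_\ell$ are integers, and $0$ otherwise.

The arrangement $\Ar_Y$ inherits exponents from $\Ar$. So does $\Ar^Y$, by adding the exponents of the forms that become proportional. Objects attached to these two arrangements will carry $Y$ as a subscript and as a superscript, respectively.

\subsection{} Let $X$ be obtained from $\Pb(V)$ by blowing up all the $\Pb(Y^\perp)$, in order of increasing dimension \cite{DP95}. The boundary $X\setminus M$ has normal crossings, with one component $D_Y\simeq X_Y\times X^Y$ for each flat $Y\neq0,V^*$. The $\Pb^1$-bundle $\hat X$ over $X$ which completes the tautological line bundle is a compactification of $U$. Its boundary consists of the preimages $\hat D_Y$ of the $D_Y$, the zero section $\hat D_{V^*}$, and the section at infinity.

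Choose linear coordinates $(y,z)$ on $V$ such that $y=(y_1,\dots,y_k)$ is a basis of $Y$. At a general point of $\hat D_Y$, the functions $y_1$, $y_i/y_1$ ($i\ge2$) and $z_j$ are local coordinates, and $\hat D_Y$ is given by $y_1=0$. Let $e_I$ be the wedge products of $dy_1/y_1$, the $d(y_i/y_1)$ and the $dz_j$. A nonzero form $\omega=f^a\eta$ can be written
\begin{equation}\label{order}
\omega=y_1^{\nu}\sum c_Ie_I,\qquad \nu=\nu_Y(\omega)\in a_Y+\Zb,
\end{equation}
with holomorphic $c_I$ that do not all vanish on $\hat D_Y$. The order at infinity is defined in the same way.

The form $\omega$ is logarithmic if and only if all its orders are non-negative. Indeed, near a point of $\hat X$ where the boundary is $t_1\cdots t_n=0$, it is the product of $\prod t_i^{\nu_i}$ and of a form with logarithmic poles. If all $\nu_i\ge0$, its pull-back has logarithmic poles on any normal crossings compactification of the cover which dominates $\hat X$. The converse is seen at a general point of each component, where the cover is given by a root of $t_i$. The conditions along the two sections say that $\omega$ is homogeneous of degree $0$.

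\subsection{} Let $\sigma_t(y,z)=(ty,z)$. For $\omega\in\Omega^q(\Ar)$, set
$$\spe_Y\omega=\lim_{t\to0}\sigma_t^*\omega .$$
By \eqref{order}, the limit exists and does not depend on the coordinates. It is zero exactly when $\nu_Y(\omega)>0$. The choice of a branch changes the map $\spe_Y$ by a nonzero scalar, which we ignore. For $Y=0$ and $Y=V^*$ this map is the identity.

The limit is a logarithmic form on a cover of $U_Y\times U^Y$. To see this, consider the variety of triples $(y,z,t)$ with $\ell(y)\neq0$ for $\ell\in\Ar_Y$ and $\ell(ty,z)\neq0$ for the other $\ell$. Adjoin roots of these functions and of $t$. The resulting variety is smooth, and its divisor $t=0$, with the reduced structure, is a finite \'etale cover of $U_Y\times U^Y$. Up to a constant, $\spe_Y\omega$ is the residue along this divisor of the logarithmic form $\frac{dt}t\wedge\sigma^*\omega$. So we have a map
$$\spe_Y:\Omega^q(\Ar)\longrightarrow\bigoplus_i\Omega^i(\Ar_Y)\otimes\Omega^{q-i}(\Ar^Y).$$

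For flats $Y\subset Z$,
\begin{equation}\label{coass}
(\spe_Y\otimes1)\circ\spe_Z=(1\otimes\spe_{Z/Y})\circ\spe_Y.
\end{equation}
Indeed, take coordinates $(y,z,x)$ adapted to $Y\subset Z$, and pull $\omega$ back by $(sty,tz,x)$. On a cover as above, the result has logarithmic poles along $st=0$. Its part without $ds$ and $dt$ is therefore regular there, and both sides of \eqref{coass} are the value of this part at $s=t=0$.

We say that $\omega$ is \emph{detected} at $Y$ if $\spe_Y\omega$ has a nonzero component in $\Omega^q(\Ar_Y)\otimes\Omega^0(\Ar^Y)$. The component of degree $(q,0,0)$ in \eqref{coass} shows that $\omega$ is then detected at every flat containing $Y$.

\subsection{} The next lemma uses the closedness of logarithmic forms as in Bogomolov's vanishing theorem (see \cite{EV92}).

\begin{lemma}\label{perturb}
Let $b\in\Ar$ and $0\neq\alpha\in\Omega^i(\Ar)$. If $\spe_Y\alpha=0$ for all flats $Y\neq V^*$ containing $b$, then $i\ge r-1$.
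\end{lemma}
\begin{proof}
Let $\ell\in\Ar$, and let $\varepsilon>0$ be rational. Multiplication by $(\ell/b)^\varepsilon$ lowers the order of $\alpha$ only along the $\hat D_Y$ with $b\in Y$ and $\ell\notin Y$. There, $\nu_Y(\alpha)>0$. For small $\varepsilon$, the form $(\ell/b)^\varepsilon\alpha$ is thus logarithmic, for other exponents, and hence closed. As $\alpha$ is closed too, $d\log(\ell/b)\wedge\alpha=0$. At each point of $U$, the forms $d\log(\ell/b)$ span a space of dimension $r-1$. So $\alpha$ is divisible by a product of $r-1$ independent $1$-forms.
\end{proof}

\begin{prop}\label{local}
For arbitrary rational exponents, every nonzero $\omega\in\Omega^q(\Ar)$ is detected at a flat of dimension at most $2q$.
\end{prop}
\begin{proof}
We use induction on $q$. For $q=0$, take the flat $0$. Let $q\ge1$. We first find a flat $Y$ and an integer $i\ge1$ such that $\dim Y\le i+1$ and $\spe_Y\omega$ has a nonzero component of degree $(i,q-i)$.

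Suppose all the exponents are integers. Then $\omega$ is a rational form, and it is not polynomial because it is homogeneous of degree $0$. So it has a nonzero residue along some hyperplane $(\ell=0)$. We take $Y=\Cb\ell$ and $i=1$.

Otherwise, choose $b$ with $a_b\notin\Zb$. Let $Y$ be minimal among the flats containing $b$ such that $\spe_Y\omega\neq0$; the flat $V^*$ is one of them. Since $a_Y\in\Zb$ by \eqref{order}, we have $\dim Y\ge2$. Write $\spe_Y\omega=\sum\alpha_k\otimes\beta_k$, where the $\alpha_k$ and the $\beta_k$ are two linearly independent families of forms of pure degree. By \eqref{coass} and minimality, $\alpha_1$ satisfies the hypothesis of Lemma \ref{perturb} in $\Ar_Y$. So its degree $i$ is at least $\dim Y-1\ge1$.

In both cases, write the component of degree $(i,q-i)$ as $\sum\alpha_k\otimes\beta_k$, with independent $\alpha_k$ and $\beta_1\neq0$. By induction, $\beta_1$ is detected at a flat $Z/Y$ of dimension at most $2(q-i)$. Applied to $\omega$, the right side of \eqref{coass} then has a nonzero component of degree $(i,q-i,0)$. Hence $\omega$ is detected at $Z$, and $\dim Z\le i+1+2(q-i)\le2q$.
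\end{proof}

\subsection{}\label{fibers} Suppose now that no $a_\ell$ is an integer. Let $Z/Y$ be an elementary flat of $\Ar^Y$, of dimension $k$. Choose $z_1,\dots,z_k\in\Ar$ lifting its $k$ forms. Every form of $\Ar_Z$ outside $Y$ is then proportional to some $z_i-u$ with $u\in Y$. Let $\Sigma$ be the union of the hyperplanes $(u=u')$, over all pairs of distinct forms $z_i-u$ and $z_i-u'$ with the same $i$.

\begin{lemma}\label{fiber}
$H^j(U_Z\setminus\Sigma,\Lr_a)=0$ for $j<k$.
\end{lemma}
\begin{proof}
The projection $U_Z\setminus\Sigma\to U_Y\setminus\Sigma$ is a locally trivial fibration. Its fiber is a product of $k$ punctured lines, with coordinates $z_1,\dots,z_k$. The local system is nontrivial on each factor, so each factor has cohomology only in degree $1$. We conclude by the K\"unneth formula and the Leray spectral sequence.
\end{proof}

\begin{thm}\label{general}
Suppose that no $a_\ell$ is an integer, and that $\Omega^q(\Ar)\neq0$ for some $q\ge1$. Then $r<7q$. If $\Ar$ is real, then $r\le4q$.
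\end{thm}
\begin{proof}
By Proposition \ref{local}, some form is detected at a flat $Y$ with $\dim Y\le2q$. It is detected at every $Z\supset Y$, so $\Omega^q(\Ar_Z)\neq0$ for all such $Z$. By \eqref{inj} and Lemma \ref{fiber}, $\Ar^Y$ has no elementary flat of dimension $q+1$. By Proposition \ref{elem}, its rank $r-\dim Y$ is less than $5q$, and is at most $2q$ in the real case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forms}]
The map $F\times\Cb^*\to U$, $(x,t)\mapsto tx$, is a finite \'etale cover on which $f^{1/d}=t$. Take a logarithmic $q$-form on $F$ with eigenvalue $\lambda\neq1$. Its pull-back to $F\times\Cb^*$ is logarithmic and equals $f^{k/d}\eta$, with $\eta$ regular on $U$ and $k$ not divisible by $d$. It vanishes by Theorem \ref{general}.

The Hodge types of $H^q(F)$ satisfy $0\le i,j\le q$ and $i+j\ge q$. We have just excluded $i=q$ on $H^q(F)_{\neq1}$, and conjugation excludes $j=q$. Finally $H^q(M)$ has type $(q,q)$, so the type $(q,0)$ does not occur in $H^q(F)$.
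\end{proof}

\section{The second cohomology group}

\subsection{} In this section and the next, $\Ar$ is as in Theorem \ref{two}, so Theorem \ref{forms} holds for $q\le3$. Let $\lambda$ have order $m>1$. We may assume that $m$ divides $d$, since otherwise the three numbers in Theorem \ref{two}(1) are zero. Then $H^*(F)_\lambda=H^*(M,\Lr)$, where $\Lr$ has the same monodromy, of order $m$, around all hyperplanes. By Theorem \ref{forms}, $H^1(M,\Lr)=0$ and $H^2(M,\Lr)$ has weight $2$. As $U\simeq M\times\Cb^*$, we also have $H^2(M,\Lr)=H^2(U,\Lr)$.

Let $Z$ be a flat. A small ball transverse to $Z^\perp$ at a point of $U^Z$ meets $U$ in a space homotopy equivalent to $U_Z$. This gives a restriction map
$$\rho_Z:H^2(U,\Lr)\longrightarrow H^2(U_Z,\Lr).$$
Moving the point in $U^Z$ changes $\rho_Z$ by a nonzero scalar, and these maps are transitive up to such scalars.

\begin{lemma}\label{localtwo}
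If $0\neq\xi\in H^2(U,\Lr)$, then $\rho_Z\xi\neq0$ for some flat $Z$ with $\dim Z\le4$.
\end{lemma}
\begin{proof}
For any arrangement with rational exponents of integral sum, set $N^i=H^i(X,j_*\Lr_a)$, where $j:M\to X$ is the inclusion. This is an eigenspace in the cohomology of the normalization of $X$ in a cyclic cover of $M$, a projective variety with quotient singularities. So it has a Hodge decomposition, satisfies the hard Lefschetz theorem, and maps onto the weight $i$ part of $H^i(M,\Lr_a)$ \cite{St77}. The sheaf $j_*\Lr_a$ vanishes on $D_Y$ unless $a_Y\in\Zb$. In that case, its cohomology on $D_Y=X_Y\times X^Y$ is $N^*_Y\otimes (N^Y)^*$. We need three facts, for an arrangement of any rank $s$. The symbol $pt$ denotes a general point.

(a) \emph{If $i<s-1$, a class of $N^i$ which vanishes on every $D_Y$ is zero.} Its products with the classes $[D_Y]$ vanish. These span $H^2(X)$, so hard Lefschetz applies.

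(b) \emph{A nonzero $\beta\in N^1$ is nonzero on $X_Y\times\{pt\}$ for some flat $Y$ of dimension $2$.} This is clear if $s=2$, so let $s\ge3$. Since $X$ is simply connected, some $a_b$ is not an integer. The pull-back of the hyperplane class is $h=\sum_{Y\ni b}[D_Y]$. We have $h\beta\neq0$, because $\int h^{s-2}\beta'\wedge\overline{\beta'}\neq0$ for a nonzero Hodge component $\beta'$ of $\beta$. So $\beta$ is nonzero on some $D_Y$ with $b\in Y$. As $N^0_Y=0$, it is nonzero on $X_Y\times\{pt\}$, and we conclude by induction on $s$.

(c) \emph{If no exponent is an integer, $N^2\to H^2(M,\Lr_a)$ is injective.} Let $X'$ be the complement of the $D_Y$ with $a_Y\notin\Zb$. The local system extends to $X'$, and $N^2=H^2(X',\Lr_a)$. In degree $2$, the cohomology with supports in $X'\setminus M$ is the sum of the spaces $H^0(M_Y\times M^Y,\Lr_a)$ with $a_Y\in\Zb$. These are zero.

Now lift $\xi$ to $\tilde\xi\in N^2$. By (a), there is a minimal flat $Y$ such that $\tilde\xi$ is nonzero on $D_Y$. Write the restriction as $\sum\alpha_k\otimes\beta_k$, with two linearly independent families of classes of pure degree. By minimality, $\alpha_1$ vanishes on the boundary divisors of $X_Y$, so $\dim Y\le\deg\alpha_1+1$ by (a). Also $\deg\alpha_1\neq0$, since $N^0_Y=0$. If $\deg\alpha_1=2$, set $Z=Y$. If $\deg\alpha_1=1$, let $Z/Y$ be the flat given by (b) for $\beta_1$. In both cases $\dim Z\le4$, and $\tilde\xi$ is nonzero on $X_Z\times\{pt\}$. By (c), it is nonzero on $M_Z\times\{pt\}$. The class $\rho_Z\xi$ is the pull-back of this restriction to $U_Z\simeq M_Z\times\Cb^*$, so it is nonzero.
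\end{proof}

\subsection{} Call a nonzero linear form $L$, taken up to a scalar, \emph{special} for $\Ar$ if $f$ restricts to a nonzero $m$-th power on $(L=0)$. Equivalently, $L$ is not proportional to a form of $\Ar$, and for each $\ell\in\Ar$ the number of forms in the plane $\langle L,\ell\rangle$ is divisible by $m$. This also means that $U\cap(L=0)$ is nonempty and that $\Lr$ is trivial on it. A trivialization then defines a Gysin class $[L]\in H^2(U,\Lr)$.

Let $Z$ be a flat. If $L\in Z$, then $L$ is special for $\Ar_Z$, and $\rho_Z[L]$ is a nonzero multiple of the corresponding class on $U_Z$. If $L\notin Z$, the hyperplane misses the transverse ball, and $\rho_Z[L]=0$.

Call a flat $Z$ \emph{split} if it contains a flat $Y$ such that $Z/Y$ is elementary of dimension $3$. By Proposition \ref{elem} and the hypothesis on $r$, every flat $Y$ with $\dim Y\le11$ lies in a split flat of dimension $\dim Y+3$.

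\begin{lemma}\label{split}
If $Z$ is split, the classes $[L]$ of the special forms for $\Ar_Z$ are a basis of $H^2(U_Z,\Lr)$.
\end{lemma}
\begin{proof}
We use the notation of \ref{fibers}, with $k=3$. By Lemma \ref{fiber}, $H^2(U_Z,\Lr)$ equals the cohomology with supports in $\Sigma$. In degree $2$, this is the direct sum of the spaces $H^0(U_Z\cap(L=0),\Lr)$ over the hyperplanes of $\Sigma$. It remains to see that every special $L$ defines a hyperplane of $\Sigma$. For each $\ell\in\Ar_Z$, we have $L=c\ell+c'\ell'$, with another form $\ell'$ of $\Ar_Z$ and $cc'\neq0$. So $L$ involves at most two of $z_1,z_2,z_3$; say it does not involve $z_3$. Taking $\ell=z_3$, we find that $\ell'$ is proportional to some $z_3-u$, and $L$ to $u$.
\end{proof}

Let $Z$ be split and $L\in Z$. We say that $L$ \emph{occurs} in $\xi$ at $Z$ if $L$ is special for $\Ar_Z$ and $[L]$ has a nonzero coefficient in $\rho_Z\xi$. The rule for restricting Gysin classes gives the following.
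\begin{itemize}
\item[$(*)$] If $Z\subset Z'$ are split and $L\in Z$, then $L$ occurs in $\xi$ at $Z$ if and only if it occurs in $\xi$ at $Z'$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{two}(1)]
Each special form $L$ for $\Ar$ lies in a flat of dimension $2$, hence in a split flat $Z_L$ of dimension $5$. Let $c_L(\xi)$ be the coefficient of $[L]$ in $\rho_{Z_L}\xi$. Then $c_L([L])\neq0$, and $c_L([L'])=0$ for $L'\neq L$. So the classes $[L]$ are independent. To prove that they span, it is enough to show that any $\xi\neq0$ has $c_L(\xi)\neq0$ for some special $L$.

By Lemma \ref{localtwo}, $\rho_Z\xi\neq0$ for some split flat $Z$ with $\dim Z\le7$. By Lemma \ref{split}, some $L$ occurs in $\xi$ at $Z$. Given $\ell\in\Ar$, choose a split flat $Z'$ containing $Z+\Cb\ell$. By $(*)$, $L$ is special for $\Ar_{Z'}$, so the number of forms of $\Ar$ in $\langle L,\ell\rangle$ is divisible by $m$. Hence $L$ is special for $\Ar$. The flats $Z$ and $Z_L$ both contain $L$, so $\dim(Z+Z_L)\le11$ and they lie in a common split flat. Applying $(*)$ twice gives $c_L(\xi)\neq0$.

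It remains to count the special forms. The planes $\langle L,\ell\rangle$ define a partition of $\Ar$ as in the statement, and $L$ spans their intersection. Conversely, the blocks of such a partition span planes which meet pairwise in lines, and which together span a space of dimension $r>3$. These planes therefore share a line $\Cb L$. It contains no form of $\Ar$, because the blocks are disjoint. So $L$ is special.
\end{proof}

\section{Formality}

A morphism of commutative differential graded algebras is a \emph{$2$-equivalence} if it is bijective on $H^{\le2}$ and injective on $H^3$. A manifold is $2$-formal if a chain of $2$-equivalences joins its de Rham algebra to its cohomology. We use weights to build such a chain, in the spirit of \cite{Mo78,Du16}.

\begin{proof}[Proof of Theorem \ref{two}(2)]
Let $A$ be the Gysin model of $F$ \cite{Mo78}, for a normal crossings compactification to which the monodromy extends. It is quasi-isomorphic to the de Rham algebra. It has a multiplicative grading by weights, $A^k=\bigoplus_{k\le n\le2k}A^k_n$, which is preserved by the differential and by the monodromy, and $H^k(A)_n=\mathrm{Gr}^W_nH^k(F)$.

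Let $R^k$ be the space of invariant cocycles in $A^k_{2k}$. Since $A^{k-1}_{2k}=0$ and $H^k(M)$ has weight $2k$, the subalgebra $R$ maps isomorphically onto the invariant part of $H(A)$. Let $A'$ be the sum of the eigenspaces of $A$ for the eigenvalues other than $1$; it is an $R$-module. By Theorem \ref{forms} for $q=1,2,3$, we know that $H^{\le1}(A')=0$, that $H^2(A')$ has weight $2$, and that $H^3(A')$ has weights at most $4$.

Define $B=R\otimes\Sym(T_2\oplus T_4\oplus\cdots)$, where $T_{2k}$ has degree $2$ and weight $2k$, as follows. We take $T_2=H^2(A')$, and the differential vanishes on $R$ and $T_2$. It maps $T_4$ isomorphically onto the kernel of the product $R^1\otimes T_2\to H^3(A')$. For $k\ge3$, it maps $T_{2k}$ isomorphically onto the cocycles of $R^1\otimes T_{2k-2}$. Then
$$H^{\le1}(B)=R^{\le1},\qquad H^2(B)=R^2\oplus T_2,\qquad H^3(B)=R^3\oplus(R^1\otimes T_2)/dT_4 .$$

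Extend the inclusion of $R$ to a morphism $B\to A$ which sends each $T_{2k}$ into the weight $2k$ part of $A'$. On $T_2$ we choose representing cocycles. On $T_4$ the required primitives exist by definition. On $T_{2k}$ with $k\ge3$ they exist because $H^3(A')$ has no weight $2k$. The formulas above show that this morphism is a $2$-equivalence. There is also a morphism $B\to(H(A),0)$ which is the obvious map on $R$ and $T_2$ and is zero on the other $T_{2k}$. It induces the same map on $H^{\le3}$, so it is a $2$-equivalence too.
\end{proof}

\section{Examples}\label{examples}

\subsection{} The real arrangement of type $D_4$ is defined by $Q_1Q_2Q_3$, where
$$Q_1=(x_0^2-x_1^2)(x_2^2-x_3^2),\quad Q_2=(x_0^2-x_2^2)(x_3^2-x_1^2),\quad Q_3=(x_0^2-x_3^2)(x_1^2-x_2^2).$$
Since $Q_1+Q_2+Q_3=0$, the form
$$\omega=(Q_1Q_2Q_3)^{-2/3}(Q_1\,dQ_2-Q_2\,dQ_1)$$
is the pull-back of a holomorphic form on the elliptic curve which completes $uv(u+v)=1$, as in \cite{Zu09}. Take the product of $q$ copies of this arrangement, in disjoint sets of variables. It is real, of rank $4q$. The wedge product of the $q$ copies of $\omega$ defines a nonzero form on its Milnor fiber, whose eigenvalue has order $3$. On a finite cover, this form is pulled back from a product of elliptic curves, so it is holomorphic on any smooth compactification. Thus the real case of Theorem \ref{forms} is sharp for every $q$, and the best constant in the complex case lies between $4$ and $7$.

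\subsection{} Let $m\ge2$, $r\ge21$ and
$$f=\prod_{i=1}^{r-1}(z_i^m-z_0^m).$$
This polynomial is an $m$-th power on $(z_0=0)$. By Theorem \ref{two}, $H^2(F)_\lambda\neq0$ for every $\lambda$ of order $m$. So Theorem \ref{forms} does not extend to the other Hodge types. Moreover, the eigenvalues on $H^2(F)$ can have any order in arbitrarily large rank, in contrast with the bound of \cite{XYZ26} for $H^1(F)$. Their multiplicities are unbounded too. For $r\ge16$, the product of all the forms $z_0\pm z_1\pm\dots\pm z_{r-1}$ is a square on each coordinate hyperplane, so $\dim H^2(F)_{-1}\ge r$. All these Milnor fibers are $2$-formal.

\end{document}
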